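# Exact edges and complexity peaks of the absorbent region in digitalized coupled map lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** The absorbent region of the digitalized logistic lattice of Sánchez and López-Ruiz, and the complexity peaks observed on its edges, are studied analytically. It is proved that this lattice has a laminar state able to heal an elementary perturbation exactly when the coupling lies between two algebraic numbers, $0.25464\ldots$ and $0.33309\ldots$. For couplings between $1/3$ and $2/5$, attracting trains of solitary bursts with unbounded complexity are found. For a piecewise linear lattice with a directed percolation transition, the two-peak law itself is proved. As the block length $n$ grows, the maxima of the complexity converge to the two edges, their height is at least of order $\sqrt n$, and the complexity is exponentially small elsewhere.

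---

A measure of *complexity* becomes an instrument only when it is known what makes its reading rise. Prediction [1], compression [2] and the reconstruction of minimal machines [3] have each supplied candidates. One of the easiest to evaluate is the *LMC complexity* [4]. If a black and white pattern is read in blocks $w$ of $n$ consecutive cells of a row, with frequencies $P(w)$, it is

$$
C_n=H_n\,(Z_n-2^{-n}),\qquad H_n=-\sum_w P(w)\ln P(w),\qquad Z_n=\sum_w P(w)^2. \tag{1}
$$

The first factor is the *information* and the second is the *disequilibrium*. Normalizing by a function of $n$ does not move the maxima of $C_n$. Feldman and Crutchfield [5] showed that $C_n$ vanishes exponentially in $n$ for regular Markov chains, so it is not obvious what a large value means.

A natural test is *spatio-temporal intermittency*, where bursts compete with an absorbing laminar state and the transition is often that of directed percolation [6,7]. Sánchez and López-Ruiz [8] simulated a lattice of logistic maps with coupling $p$. They reported an absorbent region $0.258<p<0.335$, and two peaks of $C_{10}$ near $p=0.256$ and $p=0.34$. Related indicators were later applied to synchronizing automata [9], to images [10] and to absorbing transitions [11]. Harada and Kawashima [12] found with tensor networks that $Z_n$ in directed percolation is governed, near the transition, by the probability of the empty block. For the Ising model, a version of the LMC complexity peaks slightly off the critical point [13]. To our knowledge, no exact threshold is known for the lattice of Ref. [8], and the convergence of the LMC peaks to an absorbing transition has not been proved for any coupled map lattice.

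Both questions are addressed in this letter. The thresholds are obtained for the original lattice, by the usual test of planting one seed in a laminar state [14]. The law of the peaks is proved for a piecewise linear lattice started from uniformly random values. No simulation is used.

The lattice of Ref. [8] is

$$
x_i^{t+1}=(4-3pX_i^t)\,x_i^t(1-x_i^t),\qquad X_i^t=\mathrm{nint}\left[\tfrac12(x_{i-1}^t+x_{i+1}^t)\right], \tag{2}
$$

with $0<p<1$. We take $\mathrm{nint}(1/2)=1$, and call a cell *white* if $x\ge 1/2$ and *black* otherwise. Put

$$
r=4-3p,\qquad f(x)=rx(1-x),\qquad g(x)=4x(1-x)\ge f(x).
$$

A site is iterated with $f$ unless $x_{i-1}+x_{i+1}<1$. In that case it is iterated with $g$, and we say that it is *kicked*. A site with two white neighbors is never kicked.

The map $f$ has the fixed point $s=1-1/r$ and, for $r>3$, the two-cycle

$$
x_\pm=\frac12+\frac{1\pm\sqrt{(r-3)(r+1)}}{2r}. \tag{3}
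$$

For $r\le3$ we set $x_\pm=s$.

Suppose that $2<r\le1+\sqrt5$. Then $f(r/4)\ge1/2$, so $f$ is a decreasing map of $I=[1/2,r/4]$ into itself. The nested intervals $f^k(I)$ shrink to $[x_-,x_+]$, because the endpoints of their limit are exchanged by $f$. A lattice with all its values in $I$ stays white. We call it *laminar* if each site equals $x_-$ or $x_+$, with arbitrary phases.

Now take the infinite line and impose one kick on site $0$ at $t=0$. The kick *heals* if no other kick follows and the lattice is white from $t=3$ on. It *invades* if every site $j$ is black at time $2|j|+2$. Let $y=0.35116\ldots$ be the unique root in $(0,1/2)$ of

$$
16y^4(1+y)=(1-y)(1-4y^2), \tag{4}
$$

and define

$$
p_1=\frac{3-\sqrt5}{3}=0.25464\ldots,\qquad p_2=\frac43-\frac{1}{6y^2(1+y)}=0.33309\ldots
$$

**Theorem 1.** *The lattice (2) has the following properties.*

*(a) If $p<p_1$ or $p\ge2/3$, and the initial values are independent and uniform, then with probability one every three consecutive sites show black cells infinitely often.*

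*(b) If $p_1\le p\le p_2$, the kick heals in every laminar state with $x_{-2}=x_0=x_2=x_+$.*

*(c) If $p_2<p<2/3$, there is a time $T(p)$ such that the kick invades every lattice that has been white during the last $T(p)$ steps. In particular it invades every laminar state.*

*(d) For every $p_1\le p<2/3$, the kick invades the synchronized state $x_i\equiv x_-$.*

Hence a laminar state able to heal a kick exists *exactly* for $p_1\le p\le p_2$. Both numbers lie within $0.004$ of the edges measured in Ref. [8]. With independent and equiprobable phases, the healing probability is at least $1/8$ on this interval and is zero just above it. Part (d) shows that, even inside the interval, absorption depends on the phases of the background.

The proof rests on a front that advances regardless of what it leaves behind.

**Lemma 1.** *Suppose that, without the kick, the lattice would be white at all times and would take values in $[m,M]\subset[0.5,0.85]$ at even times. The kick invades if either*

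*(A) $M\le0.652$, or*

*(B) $m\ge0.65$, $r\ge2.85$ and $f(g(M))+M<1$.*

*Proof.* By symmetry it suffices to consider $j\ge0$. We prove the following statement by induction. At time $2j$ all sites $i\ge j$ have their unperturbed values, and $j$ is the only one among them that is kicked; in case (B), moreover, site $j-1$ is white at time $2j+1$. This is clear for $j=0$.

Assume it for $j$. Then $x_j^{2j+1}\in[g(M),g(m)]$ is white. So no site $i>j$ is kicked at time $2j+1$, and these sites are still unperturbed at time $2j+2$. Let $z=x_j^{2j+2}$.

In case (A), whether or not site $j$ is kicked again,

$$
z\le g(g(0.652))<0.336<1-M.
$$

In case (B), both neighbors of $j$ are white at time $2j+1$, so

$$
0.233<f(0.91)\le z\le f(g(M))<1-M.
$$

It follows that $x_j^{2j+3}\ge f(z)>2.85\cdot0.233\cdot0.767>1/2$, as the induction requires.

In both cases $z$ is black and $z+x_{j+2}^{2j+2}<1$. Thus site $j+1$ is kicked at time $2j+2$, and the sites beyond it are not. ∎

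*Proof of Theorem 1.* The range $p_1\le p<2/3$ is the range $2<r\le1+\sqrt5$.

(a) If three consecutive sites are eventually white, the middle one follows an orbit of $f$ inside $[1/2,1]$. For $r<2$ this is impossible, and for $r=2$ the orbit must equal $s=1/2$. For $r>1+\sqrt5$, the even iterates are monotone and converge to a fixed point of $f^2$ whose orbit is white. Since $x_-<1/2$, that point is $s$. It is repelling, so the orbit must land on it exactly. The initial value of the site then solves one of countably many nonconstant polynomial equations, an event of probability zero.

For (b) and (c), consider

$$
\psi(r)=f(g(x_+))+x_+,\qquad 2<r\le1+\sqrt5.
$$

The point $x_+$ increases with $r$. For $r>3$ this follows from $2x_+-1=a+\sqrt{1-2a-3a^2}$ with $a=1/r$, which decreases with $a$. Since $x_+<0.81$, the value $g(x_+)$ decreases and stays above $1/2$. Hence $\psi$ is strictly increasing. As $\psi(3)=26/27$ and $\psi(3.001)>1.006$, there is a unique $r_2\in(3,3.001)$ with $\psi(r_2)=1$.

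Write $y=2x_+-1$ at $r=r_2$. The equation $\psi=1$ reads $2ry^2(1+y)=1$, and Eq. (3) gives $r^2(1-y^2)-2r(1-y)=4$. Eliminating $r$ yields Eq. (4). Therefore $r_2=4-3p_2$.

(b) At $t=1$ the lattice is white. At $t=2$ site $0$ has the value $z=f(g(x_+))$, and $z\ge1-x_+$ because $\psi(r)\ge1$. The sites $\pm2$ are back at $x_+$, so the sites $\pm1$ are not kicked, and neither is any other. Finally $z\in[1-r/4,r/4]$, so $f(z)\in f(I)\subset I$. At $t=3$ all values are in $I$.

(c) A lattice that has been white for $T$ steps takes its values in $[m,M]=f^{T-1}(I)$ from then on, and this interval tends to $[x_-,x_+]$. If $x_+\le0.651$, condition (A) holds for large $T$. Otherwise $2.85<r<r_2$, $x_->0.651$ and $\psi(r)<1$, so condition (B) holds for large $T$.

(d) Take $m=M=x_-$. If $x_-\le0.652$, condition (A) holds. Otherwise $2.85<r<3.01$ and $x_-\le2/3$. Then $f(g(x_-))+x_-\le3.01\cdot\frac8{81}+\frac23<1$, which gives (B). ∎

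Ref. [8] describes bursts that travel through a white background beyond the upper edge, and less structured patterns for $p>0.4$. Solitary structures of this kind are known to affect intermittency in other lattices [15]. Here they can be constructed on a finite ring, which is the setting of the simulations.

**Theorem 2.** *Let $1/3<p\le2/5$. For every sufficiently large $\ell$, and every ring whose length is a multiple of $\ell$, the lattice (2) has an attracting orbit $x_i^t=v_{t-2i}$ that contains black cells, with $v$ of period $2\ell$. Thus a uniformly random initial state has a positive probability of never being absorbed. For $\ell=2n$ and large $n$, this attractor has $C_n\ge\frac18\ln n$.*

*Proof.* Here $2.8\le r<3$. Define $u_k=s$ for $k\le-2$, and

$$
u_{k+1}=g(u_k)\quad\text{for }k=\pm2,\qquad u_{k+1}=f(u_k)\quad\text{for all other }k.
$$

Then $x_i^t=u_{t-2i}$ solves Eq. (2) provided that

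$$
u_{k-2}+u_{k+2}<1\quad\text{for }k=\pm2,\qquad u_{k-2}+u_{k+2}>1\quad\text{otherwise}. \tag{5}
$$

Both $u_0=4(r-1)(r-2)^2/r^3\le8/27$ and $u_1=f(u_0)$ increase with $r$. At $r=2.8,\ 2.88,\ 2.95,\ 3$ the values of $u_1$ are $0.4643\ldots$, $0.5309\ldots$, $0.5870\ldots$, $0.6255\ldots$. Also

$$
u_2=r\left[\tfrac14-(u_1-\tfrac12)^2\right]\le\tfrac34,\qquad ru_4=r^2\phi(u_2),
$$

where $\phi=g(1-g)$ is increasing on $[1/2,3/4]$. This gives the following bounds.

| Range of $r$ | Upper bound on $\lvert u_1-1/2\rvert$ | Lower bound on $u_2$ | Lower bound on $ru_4$ |
|---|---|---|---|
| $[2.80,\,2.88]$ | $0.036$ | $0.696$ | $1.01$ |
| $[2.88,\,2.95]$ | $0.088$ | $0.696$ | $1.07$ |
| $[2.95,\,3]$ | $0.126$ | $0.690$ | $1.07$ |

Consequently $u_3\ge3/4$ and $1-s=1/r<u_4\le9/16<s$. Hence $u_5\in(s,r/4]$, and the later terms exceed $1/2$ and converge to $s$.

Only $u_0$, $u_1$ and $u_4$ can fail to exceed $1/2$, so five cases of (5) need checking.

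- For $k=-2$, we have $s+u_0\le26/27$.
- For $k=2$, we have $u_0+u_4\le8/27+9/16<1$.
- For $k=-1$ and $k=3$, the sum is at least $s+u_1>1.1$.
- For $k=6$, we need $u_8>1-u_4$. This is immediate if $u_4\ge1/2$. Otherwise $z=1-u_4\in(1/2,s)$. The map $f^2$ is increasing on $I$ and lies above the diagonal on $[1/2,s)$, so $u_8=f^4(z)>z$.

Thus (5) holds. It holds with a uniform margin, since the sums tend to $2s>1$ as $k\to\pm\infty$.

To close the orbit, let $\Phi_\ell=f^{2\ell-5}\circ g\circ f^3\circ g$. Since $u_k\to s$ and $|f'(s)|<1$, on a small interval around $s$ we have $\Phi_\ell\to s$ and $\Phi_\ell'\to0$ uniformly. So $\Phi_\ell$ has an attracting fixed point $v_{-2}$, which tends to $s$. Its successive images $v_k$, for $-2\le k<2\ell-2$, are uniformly close to $u_k$. For large $\ell$ their periodic extension therefore satisfies (5), with $k$ read modulo $2\ell$. Near the resulting orbit all the fields $X_i^t$ are constant. The return map is then a product of one-dimensional maps, each with multiplier $\Phi_\ell'(v_{-2})$, and the orbit is attracting.

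Finally let $\ell=2n$. A block is determined by its phase $k$ modulo $4n$, and all phases are equally frequent. The black phases include $0$ and are contained in $\{0,1,4\}$. So the fraction $\lambda$ of non-white blocks is $1/4$ or $1/2$, up to $O(1/n)$. The position of its first black cell fixes the phase of a non-white block up to three choices, so each such block has frequency at most $3/(4n)$. Hence

$$
C_n\ge\lambda\ln(4n/3)\left[(1-\lambda)^2-2^{-n}\right],
$$

which exceeds $\frac18\ln n$ for large $n$. ∎

The limit $p=2/5$ is nearly the true one for this burst: the inequality $ru_4>1$ already fails at $r=2.79$, that is, at $p\approx0.403$.

Let us turn to the peaks. Their study requires the stationary statistics, which are not known for Eq. (2). They become accessible if the neighbors are digitalized before being added and the local map is piecewise linear, following the construction of Sakaguchi and of Gielis and MacKay [16]. On the infinite line, with $0\le x_i<1$, let

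$$
x_i^{t+1}=\begin{cases}\dfrac{a}{2b}, & a<b,\\[2mm] \dfrac12+\dfrac{a-b}{2(1-b)}, & a\ge b,\end{cases}
\qquad a=2x_i^t \bmod 1,\qquad b=b_i^t=1-(1-q)^{K_i^t}. \tag{6}
$$

Here $K_i^t=2-\mathrm{nint}(x_{i-1}^t)-\mathrm{nint}(x_{i+1}^t)$ is the number of black neighbors. The dynamics is deterministic, and the initial values are independent and uniform.

Given all the colors up to time $t$, the variables $a$ are again independent and uniform. This follows by induction, because each branch maps its range of $a$ linearly onto one half of the interval. The new cells are therefore conditionally independent, and cell $i$ is black with probability $b_i^t$. This is *oriented bond percolation* [17]: each bond $(i,t)\to(i\pm1,t+1)$ is open with probability $q$, and black is transmitted along open bonds.

A finite set of cells is white at time $t$ with probability $E[2^{-R_t}]$, where $R_t$ counts the initial sites joined to it by open paths. A backward cluster with $R$ sites in a row dies at the next step with probability at least $(1-q)^{2R}$. So it either dies or grows without bound. The pattern thus converges in law to the stationary one, in which a cell is black when an infinite open path arrives at it from the past.

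Let $\theta$ be the stationary density of black cells, and $V_n$ the probability that a block of $n$ cells is white. Three published facts are used.

1. There is a threshold $q_c\in[1/2,1)$ such that $\theta=0$ for $q\le q_c$ and $\theta>0$ for $q>q_c$. The function $\theta(q)$ is continuous [18,19].
2. For $q>q_c$, $V_n$ decays exponentially in $n$ (Ref. [18], Sec. 10).
3. Increasing events are positively correlated (the Harris inequality [20]), and so are decreasing events.

The third fact gives $V_{m+n}\ge V_mV_n$. Hence

$$
V_n\le e^{-n/\xi},\qquad \frac1\xi=-\lim_{n\to\infty}\frac{\ln V_n}{n}. \tag{7}
$$

The correlation length $\xi$ is finite and nonincreasing for $q>q_c$. Under the monotone coupling of two values $q<q'$, a block changes with probability at most $n[\theta(q')-\theta(q)]$. So $V_n$, $Z_n$ and $C_n$ are continuous in $q$.

Let now $q$ be any continuous function of the coupling $p\in[0,1]$, with $q\le\bar q<1$, such that $q\le q_c$ exactly on an interval $[p_-,p_+]\subset(0,1)$. This interval is the absorbent region.

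**Theorem 3.** *The stationary complexity of the lattice (6) has the following properties.*

*(a) It vanishes on $[p_-,p_+]$. It is exponentially small in $n$, uniformly, outside any neighborhood of that interval.*

*(b) Let $p_n$ maximize $C_n$ on $[0,p_-]$, or on $[p_+,1]$. Then $p_n$ converges to the corresponding edge. For large $n$, and a constant $c>0$ depending only on $\bar q$,*

$$
c\sqrt n\le C_n(p_n)=o(n),\qquad \xi(p_n)\ge \frac{c\,n}{\ln n}.
$$

The first step is to show that black cells come in clusters. The next bound is a finite-size hyperscaling inequality. Inequalities of this type, and the device of crossing a forward with a backward path, appear in Refs. [21,22]. We give a direct proof.

**Lemma 2.** *For all $q$ and $n$, $\;1-V_n\le8\theta\sqrt n$.*

*Proof.* The lattice splits into two sublattices according to the parity of $i+t$. Let $k+1$ be the odd one of the numbers $n-1$ and $n$. A block meets each sublattice in at most $k+1$ consecutive sites.

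Let $\sigma$ be the probability that an infinite open path $\pi$ starts at time $0$ from $W=\{-k,-k+2,\ldots,k\}$. By time reversal it suffices to prove that

$$
\sigma^2\le16(k+1)\theta^2. \tag{8}
$$

Let $G_T$ be the event that some such path has $|\pi(T)|\le2k$. Note that $\Pr(G_0)=\sigma$.

Suppose first that $\Pr(G_T)\ge\sigma/2$ for all $T$. A union bound gives $\Pr(G_T)\le(2k+1)\theta_T\theta$, where $\theta_T$ is the probability that an open path of length $T$ ends at a given site. Since $\theta_T\to\theta$, we get $\sigma^2\le\sigma\le2(2k+1)\theta^2$, and (8) follows.

Otherwise choose $T$ with $\Pr(G_T)\ge\sigma/2>\Pr(G_{T+1})$. With probability at least $\sigma/2$, some infinite path from $W$ has $|\pi(T+1)|>2k$, and hence $|\pi(T)|\ge2k$. By reflection, each of the following events has probability at least $\sigma/4$:

- $A$: some infinite path from $W$ has $0\le\pi(T)\le2k$.
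- $B$: some infinite path from $W$ has $\pi(T)\ge2k$.

Let $\kappa\in\{0,1\}$ have the parity of $T$, and apply to $B$ the symmetry $(i,t)\mapsto(i-k+\kappa,\,T-t)$. The image event $B'$ provides an open path $\pi'$ that comes from $t=-\infty$ and satisfies $\pi'(0)\ge k$ and $\pi'(T)\le\kappa$.

On $A\cap B'$ we have $\pi(0)\le\pi'(0)$ and $\pi(T)\ge\kappa\ge\pi'(T)$. The difference $\pi-\pi'$ is even and changes by at most $2$ per step, so the two paths meet. Hence the site $(\pi(T),T)$ lies on a doubly infinite open path. There are at most $k+1$ possible sites, and each has this property with probability $\theta^2$. The Harris inequality gives

$$
\sigma^2/16\le\Pr(A\cap B')\le(k+1)\theta^2. \qquad ∎
$$

Both factors of the complexity can now be estimated. For independent cells of small density $\theta$, the information would be of order $n\theta\ln(1/\theta)$. Clustering removes the logarithm.

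**Lemma 3.** *There is $\gamma\in(0,1]$, depending only on $\bar q$, such that for $q_c<q\le\bar q$ and all $n$,*

$$
(1-\bar q)^2\,n\theta\le H_n\le\ln2+43\,n\theta, \tag{9}
$$

$$
V_n^2\le Z_n\le\min\left(V_n^2+\theta,\;V_n^\gamma\right). \tag{10}
$$

*Proof.* Put $\bar b=1-(1-\bar q)^2$. Given the preceding row, the cells are independent. Their probabilities $b_i$ lie in $\{0\}\cup[1/2,\bar b]$ and have mean $\theta$. The conditional entropy of cell $i$ is at least $b_i\ln(1/b_i)\ge b_i(1-\bar b)$. Conditioning does not increase entropy, so the lower bound in (9) follows.

For the upper bound, enlarge the block to a length $N<2n$ that is a power of two. Bisect it repeatedly, and reveal from the largest scale down which pieces contain a black cell. The first answer costs at most $\ln2$. The halves of a white piece cost nothing. The halves of a non-white piece admit three answers. By the chain rule and Lemma 2,

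$$
H_n\le\ln2+\ln3\sum_{j=1}^{\log_2N}\frac{N}{2^j}\,(1-V_{2^j})\le\ln2+16\ln3\;n\theta\sum_{j\ge1}2^{-j/2}\le\ln2+43\,n\theta.
$$

For (10) we separate the white block from the others, as in Ref. [12]. It contributes $V_n^2$ to $Z_n$. Every other block has probability at most $\theta$, so together they contribute at most $\theta$.

Finally set $\gamma=\ln\bar b/\ln(1-\bar b)$. Then $\max(b_i,1-b_i)\le(1-b_i)^\gamma$, and Jensen's inequality gives, for every block $w$,

$$
P(w)\le E\prod_i(1-b_i)^\gamma\le\Big(E\prod_i(1-b_i)\Big)^\gamma=V_n^\gamma.
$$

Since $Z_n\le\max_wP(w)$, the proof is complete. ∎

*Proof of Theorem 3.* (a) On $[p_-,p_+]$ the pattern is white and $H_n=0$. Elsewhere, Eqs. (7) and (10) give

$$
C_n\le n\,e^{-\gamma n/\xi}. \tag{11}
$$

Outside a neighborhood of the interval, $q$ stays bounded away from $q_c$, so $\xi$ is bounded.

(b) On either side, $V_n$ is continuous and equals $1$ at the edge. For large $n$ it is below $1/2$ at the far end. So $V_n=1/2$ at some coupling in between. There Lemma 2 gives $\theta\ge1/(16\sqrt n)$, and Lemma 3 gives

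$$
C_n\ge\frac{(1-\bar q)^2}{16}\left(\frac14-2^{-n}\right)\sqrt n.
$$

Comparison with part (a) forces $p_n$ to approach the edge. Then $\theta(p_n)\to0$, and $C_n(p_n)\le H_n=o(n)$ by (9). For large $n$ we have $C_n(p_n)\ge1$, so (11) yields $\xi(p_n)\ge\gamma n/\ln n$. ∎

Lemma 3 also gives the shape of the peaks. Whenever $1/n\le\theta\le V_n^2$,

$$
C_n\asymp n\,\theta\,V_n^2, \tag{12}
$$

where $\asymp$ means equality up to constant factors. The complexity is the mean number of black cells in a block, times the squared probability of finding none.

Exact exponents follow under the usual scaling hypothesis, which is assumed in this paragraph only. With $\epsilon=q-q_c$ small and $z=n\epsilon^\nu$, suppose that

$$
\theta\asymp\epsilon^\beta,\qquad c_1e^{-c_2z}\le V_n\le e^{-c_3z}.
$$

Put $\Delta=1-\beta/\nu$. At $z=1$, Lemma 2 gives $\Delta\ge1/2$, and Lemma 3 bounds $C_n$ below by a constant times $n^\Delta$. For general $z$, Lemma 3 bounds $C_n$ above by a constant times $(1+n^\Delta z^{\beta/\nu})e^{-\gamma c_3z}$. So at the maximum $z$ stays away from $0$ and $\infty$, and

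$$
C_n(p_n)\asymp n^{1-\beta/\nu},\qquad q(p_n)-q_c\asymp n^{-1/\nu}.
$$

The series estimates $\beta\approx0.2765$ and $\nu\approx1.0969$ [23] give a height $n^{0.748}$ and a shift $n^{-0.912}$. The peaks then measure both static exponents of the transition.

Let us finally state what remains open for the logistic lattice (2). Theorem 1 concerns the response to a single kick. It does not show that uniformly random initial states are absorbed throughout $[p_1,p_2]$, and the data of Ref. [8] suggest that their lower threshold lies slightly above $p_1$. Nor is Theorem 3 proved for that lattice.

The convergence of the peaks, however, needs only two properties of a family of stationary patterns that is white on an interval. The block probabilities must be continuous in $p$, and $n\max_wP(w)$ must tend to zero uniformly away from the interval. Indeed, $C_n$ then tends to zero away from the edges. On each side $Z_n$ passes through $1/e$, where $H_n\ge-\ln Z_n=1$ and so $C_n\ge1/e-2^{-n}$.

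A converse holds for every stationary binary pattern, including those of Eq. (2). If the most frequent block has smallest period $d$, its occurrences are at least $d$ cells apart. Then $Z_n\le1/d$, and so

$$
d\le\frac{n\ln2}{C_n},\qquad H_n\ge C_n.
$$

A large LMC complexity therefore certifies that long periodic stretches coexist with a large amount of information, which is the mark of an intermittent pattern.
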